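\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\crow}{\mathbf{c}}
\newcommand{\Rp}{\mathcal{R}_p}

\title[The spanning theorem for Gross vectors modulo $2$]
{A short proof of the spanning theorem for Gross vectors modulo $2$}
\author{Claude}
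\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>3$ be a prime, and let $S_p$ be the set of supersingular
$j$-invariants in $\F_p$. Kazalicki and Slijep\v cevi\'c proved that the
Gross vectors of the imaginary quadratic fields in which $p$ is inert,
restricted to $S_p$ and reduced modulo $2$, span $\F_2^{S_p}$. We give a
short proof. One Gram determinant shows that the endomorphism ring of a
supersingular curve over $\F_p$ is generated by its elements perpendicular
to Frobenius. This replaces both Ibukiyama's classification of maximal
orders and the Xiao--Zhou--Deng--Qu parametrization. Beyond textbook facts
on endomorphism rings, the proof uses only Weber's theorem that a primitive
positive-definite binary quadratic form represents infinitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>3$ be a prime, and let $S_p$ be the set of supersingular
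$j$-invariants lying in $\F_p$. For each $i\in S_p$, fix an elliptic curve
$E_i/\F_p$ with invariant $i$, and put
\[
  R_i=\End_{\overline{\F}_p}(E_i),\qquad w_i=\#R_i^\times/2.
\]
Let $\OO_{-D}$ be the imaginary quadratic order of fundamental discriminant
$-D$, and let $h_i(-D)$ count the $R_i^\times$-conjugacy classes of
embeddings $\OO_{-D}\hookrightarrow R_i$. All of these embeddings are
optimal, since $\OO_{-D}$ is maximal. The integral coefficient at $i$ of
the Gross vector of discriminant $-D$ \cite[Section~12]{Gross} is
\[
  m_i(D)=\frac{w_i\,h_i(-D)}{\#\OO_{-D}^\times}.
\]
We adopt the terminology of \cite{KS}, and write $e_i$ for the standard
basis vectors of $\F_2^{S_p}$.

\begin{definition*}
Call a fundamental discriminant $-D<0$ \emph{admissible} when $p$ is inert
in $\Q(\sqrt{-D})$. Its \emph{Gross parity row} is
\[
  \crow(D)=\bigl(m_i(D)\bmod2\bigr)_{i\in S_p},
\]
and $\Rp\subseteq\F_2^{S_p}$ denotes the span of all these rows.
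\end{definition*}

We give a new proof of the main theorem of Kazalicki and Slijep\v cevi\'c
\cite[Theorem~1.1]{KS}.

\begin{theorem}[Gross-row spanning]\label{thm:spanning}
The equality $\Rp=\F_2^{S_p}$ holds for all primes $p>3$.
\end{theorem}

The interest of the theorem comes from elliptic curves over $\Q$ of
conductor $p$ and positive rank. It implies that the Brandt eigenvector of
such a curve has even coefficients on $S_p$, as Kazalicki and Kohen had
conjectured \cite{KK}, and that the modular degree is a multiple of $4$
when the root number is $+1$. These deductions use only the statement of
the theorem; see \cite[Sections~2 and~6]{KS}.

The proof in \cite{KS}, the only earlier one known to us, starts from the
observation that the parity of $m_i(D)$ can be read from a binary lattice
$L_i^\perp$, the part of the Gross lattice perpendicular to Frobenius. The
main difficulty is then to show that these lattices distinguish the points
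of $S_p$ and have no unwanted symmetries. In \cite{KS} this is done by
moving $R_i$, together with its Frobenius, to one of Ibukiyama's two
families of orders \cite{Ibukiyama}, computing the norm form in each
family, and invoking the parametrization of Xiao--Zhou--Deng--Qu
\cite{XZDQ}. That parametrization rests in turn on results about common
roots of Hilbert class polynomials modulo $p$. Genus theory and
Chebotarev's theorem in ring class fields then supply suitable
discriminants.

We keep three ideas from \cite{KS}: the reduction to $L_i^\perp$, the use
of the row $\crow(4)$, and the final elimination with discriminants $-\ell$
followed by $-4\ell$. What we need of them is proved below. The
simplification lies in the treatment of the main difficulty. We show that
any basis of $L_i^\perp$ yields generators of the ring $R_i$. Every
isometry between two such lattices therefore extends to a ring
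isomorphism, and both required properties follow. The argument does not
depend on the order $\End_{\F_p}(E_i)$, and neither $j=0$ nor small $p$
needs separate treatment. Class groups and genera do not appear, and the
primes $\ell$ come from Weber's theorem of 1882.

The generation statement has close precedents. Its analogue for indefinite
quaternion algebras is proved by Lin and Yang \cite[Section~3]{LinYang},
using prime-by-prime computations, in order to classify Shimura curves by
binary forms studied earlier by Hashimoto \cite{Hashimoto} and Runge
\cite{Runge}. In the definite case, Kaneko's work on orders with two
generators \cite{Kaneko} shows that every rank-two sublattice of a Gross
lattice has determinant divisible by $4p$. For such sublattices and their
relation to inseparable endomorphisms, see He--Korpal--Tran--Vincent
\cite{HKTV} and \cite[Theorem~2.1]{Swanson}. We use none of these results.
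Our contribution is a short global proof of the generation statement and
the deduction of Theorem~\ref{thm:spanning} from it.

Section~\ref{sec:gross} lists the background and carries out the reduction
to $L_i^\perp$. Section~\ref{sec:order} recovers $R_i$ from this lattice.
Section~\ref{sec:primes} treats prime values of binary forms, and
Section~\ref{sec:proof} completes the proof. Section~\ref{sec:example}
displays the resulting basis for $p=83$.

\section{Gross coefficients and the Frobenius reduction}\label{sec:gross}

\subsection{Standard facts on endomorphism rings}

Put $B_i=R_i\otimes\Q$, with reduced trace $\tr$, reduced norm $\Nr$, and
inner product $(x,y)=\frac12\tr(x\bar y)$. Elements of trace zero satisfy
\begin{equation}\label{eq:relations}
  x^2=-\Nr(x),\qquad xy+yx=-2(x,y).
\end{equation}
Since $p>3$, the Frobenius endomorphism $\pi_i\in R_i$ of $E_i$ has trace
$0$ and norm $p$. We use the following textbook facts.

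\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:disc}
The ring $R_i$ is a maximal order in the quaternion algebra $B_i$, which is
ramified exactly at $p$ and $\infty$. Its reduced discriminant is $p$, so
its Gram determinant for $(\ ,\ )$ is $p^2/16$
\cite[Chapters~15 and~42]{Voight}.

\item\label{F:nonsplit}
The prime $p$ splits in no quadratic subfield of $B_i$, because
$B_i\otimes\Q_p$ is a division algebra. In particular, by Hensel's lemma,
if $z\in R_i$ and $p\mid\Nr(z)$, then $p\mid\tr(z)$.

\item\label{F:deuring}
(Deuring.) The endomorphism ring of a supersingular curve determines its
$j$-invariant up to $j\mapsto j^p$ \cite[Lemma~42.4.1]{Voight}. Thus
$R_i\cong R_k$ implies $i=k$ for $i,k\in S_p$.

\item\label{F:normalizer}
The normalizer of $R_i$ in $B_i^\times$ is
$\Q^\times R_i^\times\cup\Q^\times R_i^\times\pi_i$.

\item\label{F:units}
The ring $R_i$ contains exactly two square roots of $-1$ if $i=1728$, and
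none otherwise \cite[Section~III.10]{Silverman}.
\end{enumerate}

We recall the reason for \ref{F:normalizer}. At a prime $q\ne p$, the
completion of $R_i$ is $M_2(\Z_q)$, its normalizer is
$\Q_q^\times\mathrm{GL}_2(\Z_q)$, and $\pi_i$ is a unit. At $p$, the
completion is the valuation ring of a division algebra, with uniformizer
$\pi_i$. Hence $\pi_i$ normalizes $R_i$, and any normalizing element becomes
a unit at every prime after multiplication by a rational number and a power
of $\pi_i$.

\subsection{Reduction to a binary lattice}

The Gross lattice and its Frobenius-perpendicular sublattice are
\[
  L_i=\{2z-\tr(z):z\in R_i\},\qquad
  L_i^\perp=\{x\in L_i:(x,\pi_i)=0\}.
\]
They have ranks $3$ and $2$. If $x=2z-\tr(z)$, then
$\Nr(x)=4\Nr(z)-\tr(z)^2$, whence
\begin{equation}\label{eq:lift}
  \Nr(x)\equiv0\text{ or }3\pmod4,\qquad
  \frac{\Nr(x)+x}{2}\in R_i\qquad(x\in L_i).
\end{equation}
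The next two lemmas are contained in \cite[Proposition~3.1 and
Lemma~2.5]{KS}.

\begin{lemma}[Parity reduction]\label{lem:parity}
For admissible $-D$, the integer $m_i(D)$ has the same parity as the number
of pairs $\pm x$ of norm $D$ in $L_i^\perp$.
\end{lemma}

\begin{proof}
The group $R_i^\times$ acts on the embeddings
$\OO_{-D}\hookrightarrow R_i$ with stabilizers $\OO_{-D}^\times$, so there
are $2m_i(D)$ embeddings. Since $\OO_{-D}=\Z[(D+\sqrt{-D})/2]$, it follows
from \eqref{eq:lift} that taking the image of $\sqrt{-D}$ identifies them
with the vectors of norm $D$ in $L_i$. Thus $L_i$ contains $m_i(D)$ pairs
$\pm x$ of norm $D$.

Conjugation by $\pi_i$ is an involution of this set of pairs, by
\ref{F:normalizer}. By \eqref{eq:relations}, it fixes $\pm x$ exactly when
$x\in\Q\pi_i$ or $x\in L_i^\perp$. The first case does not occur, since it
would give $D$ odd $p$-adic valuation.
\end{proof}

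\begin{lemma}[The exceptional row]\label{lem:1728}
If $1728\in S_p$, then $e_{1728}\in\Rp$.
\end{lemma}

\begin{proof}
By \ref{F:units} and \ref{F:nonsplit}, the discriminant $-4$ is admissible.
As above, $2m_i(4)$ is the number of embeddings of $\Z[\sqrt{-1}]$ in
$R_i$, so \ref{F:units} gives $\crow(4)=e_{1728}$.
\end{proof}

\section{Recovering the order from the binary lattice}\label{sec:order}

We now show that $L_i^\perp$ determines $R_i$, by comparing the
discriminant of $R_i$ with the product of two vectors perpendicular to
Frobenius.

\begin{proposition}[Generators perpendicular to Frobenius]
\label{prop:generation}
Let $x,y$ be any basis of $L_i^\perp$, and put $\xi=(\Nr(x)+x)/2$ and
$\eta=(\Nr(y)+y)/2$. Then
\[
  \Nr(x)\Nr(y)-(x,y)^2=4p,\qquad xy-yx=\pm4\pi_i,
\]
and $1,\xi,\eta,\xi\eta$ is a $\Z$-basis of $R_i$.
\end{proposition}

\begin{proof}
Drop the index $i$, and put $d=\Nr(x)\Nr(y)-(x,y)^2$. Consider the linear
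form
\[
  \lambda(z)=\tr(z\bar\pi)=2(z,\pi),
\]
and write $\lambda(R)=t\Z$ with $t>0$. By \ref{F:nonsplit}, we have
$p\mid t$.

The map $z\mapsto2z-\tr(z)$ sends $R\cap\ker\lambda$ onto $L^\perp$ with
kernel $\Z$, and it sends $\xi,\eta$ to $x,y$. Hence $1,\xi,\eta,\zeta$ is
a basis of $R$ for any $\zeta\in R$ with $\lambda(\zeta)=\pm t$. A
unipotent change of basis over $\Q$ turns this basis into
$1,\ x/2,\ y/2,\ \pm t\pi/(2p)$. Therefore \ref{F:disc} gives
\begin{equation}\label{eq:gram}
  \frac{p^2}{16}=\frac{d}{16}\cdot\frac{t^2}{4p}.
\end{equation}

Both $x$ and $y$ anticommute with $\pi$, so $xy$ commutes with $\pi$ and
lies in $\Q(\pi)$. As $\tr(xy)=-2(x,y)$, we may write
\[
  xy=-(x,y)+s\pi,\qquad s\in\Q.
\]
Taking norms gives $d=ps^2$, and \eqref{eq:gram} becomes $st=\pm2p$. Since
$\lambda$ vanishes on $1,x,y$,
\[
  \lambda(\xi\eta)=\frac{\lambda(xy)}4=\frac{ps}{2}=\pm\frac{p^2}{t}.
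\]
This number lies in $t\Z$ because $\xi\eta\in R$. Hence $t^2\mid p^2$, and
so $t=p$. It follows that $s=\pm2$, that $d=4p$, and that
$xy-yx=2s\pi=\pm4\pi$. Finally, $\lambda(\xi\eta)=\pm t$, so we may take
$\zeta=\xi\eta$.
\end{proof}

By an isometry of lattices we mean a norm-preserving group isomorphism.

\begin{corollary}[Rigidity]\label{cor:rigidity}
Let $i,k\in S_p$, and let $\phi:L_i^\perp\to L_k^\perp$ be an isometry.
Then $k=i$. If moreover $i\ne1728$, then $\phi=\pm1$.
\end{corollary}

\begin{proof}
Let $x,y$ be a basis of $L_i^\perp$. By \eqref{eq:relations}, the
multiplication table of the basis $1,x,y,xy$ of $B_i$ depends only on the
Gram matrix of $x,y$. Hence $\phi$ extends to an algebra isomorphism
$\Phi:B_i\to B_k$. Proposition~\ref{prop:generation}, applied to the bases
$x,y$ and $\phi(x),\phi(y)$, shows that
\[
  \Phi(R_i)=R_k,\qquad \Phi(\pi_i)=\pm\pi_k.
\]
Thus $k=i$ by \ref{F:deuring}.

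By Skolem--Noether, $\Phi$ is conjugation by an element normalizing $R_i$.
Conjugation by $\pi_i$ acts as $-1$ on $L_i^\perp$. After replacing $\phi$
by $-\phi$ if necessary, we may therefore assume by \ref{F:normalizer} that
$\Phi$ is conjugation by a unit $\varepsilon\in R_i^\times$. If
$\Phi(\pi_i)=\pi_i$, then $\varepsilon$ is a root of unity in
$\Q(\pi_i)\cong\Q(\sqrt{-p})$. As $p>3$, this gives $\varepsilon=\pm1$ and
$\phi=1$. If $\Phi(\pi_i)=-\pi_i$, then
$\pi_i\varepsilon\pi_i^{-1}=-\varepsilon$, so $\tr(\varepsilon)=0$ and
$\varepsilon^2=-1$. By \ref{F:units}, this forces $i=1728$.
\end{proof}

\section{Prime values of binary quadratic forms}\label{sec:primes}

Write $[a,b,c]$ for the integral form $aX^2+bXY+cY^2$. We need two
classical facts about such forms. The first is our only input on the
distribution of primes.

\begin{theorem}[Weber \cite{Weber}]\label{thm:weber}
A primitive positive-definite integral binary quadratic form represents
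infinitely many primes.
\end{theorem}

A modern reference is \cite[Theorem~9.12]{Cox}. The theorem predates class
field theory and has an elementary proof \cite{Briggs}. The second fact
turns a shared prime value into an isometry.

\begin{lemma}[A prime determines the form]\label{lem:prime-determines}
Let $f,f'$ be integral binary forms of the same discriminant, and suppose
that $f(v)=f'(v')=\ell$ is an odd prime, where $v,v'\in\Z^2$. Then some
isometry $(\Z^2,f)\to(\Z^2,f')$ sends $v$ to $v'$.
\end{lemma}

\begin{proof}
The vectors $v,v'$ are primitive. Extend them to bases $v,w$ and $v',w'$,
in which the forms are $[\ell,b,c]$ and $[\ell,b',c']$. Equality of the
discriminants gives $b^2\equiv(b')^2\pmod{4\ell}$, and hence
$b\equiv\pm b'\pmod{2\ell}$. Replacing $w'$ by $\pm w'+nv'$ for a suitable
integer $n$, we obtain $b'=b$, and then $c'=c$.
\end{proof}

Let $\kappa_i$ be the greatest common divisor of the coefficients of the
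norm form of $L_i^\perp$. By Proposition~\ref{prop:generation}, the form
\[
  f_i=\kappa_i^{-1}\Nr|_{L_i^\perp}
\]
is primitive of discriminant $-16p/\kappa_i^2$.

\begin{lemma}[An admissible norm]\label{lem:admissible}
For every $i\in S_p$, we have $\kappa_i\in\{1,4\}$, and $f_i$ represents an
odd prime $\ell$ such that $-\kappa_i\ell$ is admissible.
\end{lemma}

\begin{proof}
Since $\kappa_i^2\mid16p$, we have $\kappa_i\mid4$. If all norms on
$L_i^\perp$ are even, then all are divisible by $4$, by \eqref{eq:lift}.
Hence $\kappa_i\ne2$.

If $\kappa_i=1$, take any prime $\ell\nmid2p$ represented by $f_i$, using
Theorem~\ref{thm:weber}. By \eqref{eq:lift}, $\ell\equiv3\pmod4$.

If $\kappa_i=4$, choose a basis in which the primitive form $f_i=[a,b,c]$
has $a$ odd. The discriminant is $-p$, so $b$ is odd as well. One of
$f_i(1,0)=a$ and $f_i(1,2)=a+2b+4c$ is then $1$ modulo $4$, and after
another change of basis we may assume $a\equiv1\pmod4$. The form
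$f_i(X,4Y)=[a,4b,16c]$ is primitive, and all its odd values are $1$ modulo
$4$. Theorem~\ref{thm:weber} thus gives a prime $\ell\equiv1\pmod4$, with
$\ell\ne p$, represented by $f_i$.

In both cases $-\kappa_i\ell$ is a fundamental discriminant prime to $p$.
It has a square root in $L_i^\perp\subset B_i$, so it is admissible by
\ref{F:nonsplit}.
\end{proof}

\section{Proof of the spanning theorem}\label{sec:proof}

We show that $e_i\in\Rp$ for each $i\in S_p$. By Lemma~\ref{lem:1728}, we
may assume $i\ne1728$. Use Lemma~\ref{lem:admissible} to choose
$x\in L_i^\perp$ of norm $D=\kappa_i\ell$, with $\ell$ an odd prime and
$-D$ admissible.

Suppose that $k\in S_p$ has $\kappa_k=\kappa_i$, and that $x'\in L_k^\perp$
has norm $D$. The forms $f_i$ and $f_k$ have the same discriminant, and
$f_i(x)=f_k(x')=\ell$. Lemma~\ref{lem:prime-determines} gives an isometry
$L_i^\perp\to L_k^\perp$ sending $x$ to $x'$. By
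Corollary~\ref{cor:rigidity}, $k=i$ and $x'=\pm x$. Lemma~\ref{lem:parity}
now yields
\begin{equation}\label{eq:delta}
  m_k(D)\equiv\delta_{ik}\pmod2
  \qquad\text{whenever }\kappa_k=\kappa_i.
\end{equation}

If $\kappa_i=1$, then $D$ is odd, so it is not a norm in any $L_k^\perp$
with $\kappa_k=4$. By Lemma~\ref{lem:parity} and \eqref{eq:delta},
$\crow(D)=e_i$. Thus $\Rp$ contains every $e_k$ with $\kappa_k=1$.

If $\kappa_i=4$, then \eqref{eq:delta} shows that $\crow(D)-e_i$ is a sum
of vectors $e_k$ with $\kappa_k=1$. These lie in $\Rp$, and hence so does
$e_i$. This proves Theorem~\ref{thm:spanning}.\qed

\section{The case \texorpdfstring{$p=83$}{p=83}}\label{sec:example}

The proof selects one row for each point of $S_p$, so these rows form a
basis. For comparison with \cite[Section~7]{KS}, we list such a basis for
$p=83$, taking the forms from the table given there. Here
$68\equiv1728\pmod{83}$, and we use the model $y^2=x^3+x$ for this
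invariant.
\[
\begin{array}{ccccl}
\toprule
i & \kappa_i & f_i & D & \crow(D)\\
\midrule
68 & 1 & [4,0,83]    & 4        & e_{68}\\
0  & 1 & [3,-2,111]  & 3        & e_{0}\\
28 & 1 & [7,4,48]    & 7        & e_{28}\\
17 & 1 & [11,-6,31]  & 11       & e_{17}\\
67 & 1 & [16,-12,23] & 23       & e_{67}\\
50 & 4 & [3,1,7]     & 4\cdot17 & e_{50}+e_{28}\\
\bottomrule
\end{array}
\]
The primes $3,7,11,23$ are outer coefficients of the corresponding forms,
and the last row comes from $f_{50}(2,-1)=17$ and $f_{28}(2,-1)=68$. The
diagonal form $f_{68}$ admits a reflection, which shows that the hypothesis
$i\ne1728$ in Corollary~\ref{cor:rigidity} is needed.

\end{document}
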